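\documentclass[10pt, a4paper]{amsart}
\usepackage{amsmath, amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\F}{\mathbb{F}_q}
\newcommand{\C}{C^{\mathbb{A}}(\ell,m)}
\newcommand{\FF}{\mathcal{F}(\ell,m)}
\newcommand{\Ev}{\mathrm{Ev}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[The minimum weight of affine Grassmann codes]{A Short Determination of the Minimum Weight Codewords of Affine Grassmann Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, self-contained proofs of the theorems of Beelen, Ghorpade and H{\o}holdt on the minimum distance of affine Grassmann codes and on the form and number of their minimum weight codewords. The proofs rest on one observation: if we discard from a linear combination of minors those that avoid a given row or column, its weight does not increase.
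\end{abstract}
\maketitle

\section{Introduction}

Affine Grassmann codes lie between two classical families, the Reed-Muller codes and the Grassmann codes. A codeword is the list of values taken by a linear combination of minors on all matrices of a fixed size over a finite field. Beelen, Ghorpade and H{\o}holdt \cite{BGH} introduced these codes, found their minimum distance, and described and counted the codewords attaining it. Later work treats their duals, automorphisms, higher weights and some weight spectra (see, for example, \cite{BGH2, GK, DG, SY, Y}). The proof of the distance formula in \cite{BGH} is an induction on the size of the matrix. It separates rectangular from square matrices, divides the square case according to whether the determinant occurs, and then removes the submaximal minors by a translation. A direct reduction to square matrices is given in \cite[\S 3]{BGH2}, where the square case is quoted from \cite{BGH}. We know of no other proof for matrices of arbitrary size.

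In this paper we derive the minimum distance (Theorem \ref{thm:mindist}) from a single inequality (Lemma \ref{lem:prune}), which lets us discard minors until only one is left. The matrix keeps its size, its shape plays no role, and no change of variables is made. The equality case of the same lemma characterizes the minimum weight codewords (Theorem \ref{thm:char}), and we count them without computing a stabilizer (Theorem \ref{thm:enum}). These theorems are due to \cite{BGH, BGH2}; our contribution is the route to them. The principle behind the inequality is also known. Lovett \cite[Lemma 2.1 and Claim 2.2]{L} uses its analogue for character sums to compare a multiaffine function with its multilinear part, and the underlying count occurs, for matrices with two rows, in Yadav's weight formula \cite{Y}. The point here is that it can be applied to rows and columns alike without leaving the code, and that rows and columns together distinguish any two minors. Ideas taken from \cite{BGH} are credited where they are used, but no result of that paper is assumed.

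\section{Preliminaries}
\label{sec:prelim}

We keep the basic notation of \cite{BGH}. Let $1\le \ell\le \ell'$ be integers, and put $m=\ell+\ell'$ and $\delta=\ell\ell'$. Let $X$ be an $\ell\times\ell'$ matrix of independent variables over the finite field $\F$. We write $\F^{a\times b}$ for the set of $a\times b$ matrices over $\F$ and $I$ for an identity matrix.

A \emph{line} of $X$ is a row or a column. A minor \emph{uses} a line if that line is among those selected to form it. The constant $1$ counts as the minor of order $0$, and it uses no line. Every monomial of a minor contains exactly one variable from each line that the minor uses, and none from any other line. Distinct minors use distinct sets of lines, so they share no monomial and are linearly independent. Let $\FF$ be their $\F$-linear span. For $f\in\FF$, let $\supp(f)$ be the set of minors that have a nonzero coefficient in $f$.

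\begin{definition}
The affine Grassmann code $\C$ consists of the words $\Ev(f)=(f(P))_{P\in\F^{\ell\times\ell'}}$ with $f\in\FF$. The Hamming weight of $\Ev(f)$ is written
$$
\wt(f)=\#\{P\in\F^{\ell\times\ell'} : f(P)\ne 0\}.
$$
\end{definition}

A minor of order $r$ is nonzero at $P$ exactly when a specified $r\times r$ submatrix of $P$ is invertible. Its weight is therefore
\begin{equation}
\label{eq:dr}
d_r:=q^{\delta-r^2}\,\#\GL_r(\F)=q^{\delta}\prod_{i=1}^{r}\left(1-q^{-i}\right).
\end{equation}
Note that $d_0>d_1>\dots>d_\ell>0$.

\section{Minimum distance}
\label{sec:mindist}

We compare an arbitrary codeword with a single minor by means of the following operation.

\begin{definition}
For $f\in\FF$ and a line $\lambda$, let $f_\lambda\in\FF$ be obtained from $f$ by discarding the minors that do not use $\lambda$. We call this pruning $f$ along $\lambda$.
\end{definition}

\begin{lemma}
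\label{lem:prune}
We have $\wt(f)\ge\wt(f_\lambda)$. The inequality is strict if and only if some assignment of values in $\F$ to the variables outside $\lambda$ turns $f$ into a nonzero constant.
\end{lemma}

\begin{proof}
Assign values to the variables outside $\lambda$. Then $f_\lambda$ becomes a linear form $\varphi$ in the variables of $\lambda$, and $f$ becomes $\varphi+c$ with $c\in\F$. If $\varphi\neq0$, then $\varphi$ takes all values equally often, so $\varphi$ and $\varphi+c$ are nonzero at equally many points. If $\varphi=0$, then $\varphi$ is nonzero at no point, while $\varphi+c$ is nonzero at some point exactly when $c\ne0$. Now sum over all assignments.
\end{proof}

This already gives the main result, \cite[Thm. 16]{BGH}.

\begin{theorem}
\label{thm:mindist}
Every nonzero $f\in\FF$ of degree at most $r$, where $0\le r\le\ell$, satisfies $\wt(f)\ge d_r$. In particular, $\Ev$ is injective and the minimum distance of $\C$ is
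$$
d_\ell=q^{\delta-\ell^2}\prod_{i=0}^{\ell-1}(q^\ell-q^i).
$$
\end{theorem}

\begin{proof}
If $\supp(f)$ contains two distinct minors, prune along a line that is used by exactly one of them. The support shrinks but stays nonempty, and by Lemma \ref{lem:prune} the weight does not increase. Repeating this, we reach a nonzero multiple of a single minor, of some order $s\le r$. Hence $\wt(f)\ge d_s\ge d_r$. By \eqref{eq:dr}, any minor of order $r$ attains the bound.
\end{proof}

\begin{remark}
The minors of order at most $r$ span the affine Grassmann code of level $r$. Thus Theorem \ref{thm:mindist} includes the result of \cite[\S 3]{BGH2} that this code has minimum distance $d_r$.
\end{remark}

\begin{example}
Let $q=\ell=\ell'=2$ and $f=\det X+X_{11}+X_{22}$. Pruning along the first row gives $\det X+X_{11}$, and pruning this along the second row gives $\det X$. The three weights are $10$, $6$ and $6$. The drop comes from the assignment $(X_{21},X_{22})=(0,1)$, which turns $f$ into the constant $1$.
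\end{example}

\section{Automorphisms}
\label{sec:automorph}

To describe the codewords of weight $d_\ell$ we need the changes of variables considered in \cite[\S 4]{BGH}. They can be handled through the matrix $(X\,|\,I)$, which also appears in \cite[\S 2]{BGH}. We use the Cauchy-Binet formula \cite[Ch. I, \S 2]{G}: for an $\ell\times m$ matrix $S$ and an $m\times\ell$ matrix $T$ over a commutative ring, $\det(ST)=\sum_J\det(S^J)\det(T_J)$. Here $J$ runs over the $\ell$-element subsets of $\{1,\dots,m\}$ and selects columns of $S$ and rows of $T$.

\begin{lemma}
\label{lem:subst}
Let $f\in\FF$, $A\in\GL_{\ell'}(\F)$ and $\mathbf{u}\in\F^{\ell\times\ell'}$. Then $f(XA+\mathbf{u})$ lies in $\FF$ and has the same weight as $f$.
\end{lemma}

\begin{proof}
Expansion along the columns taken from $I$ shows that the $\ell\times\ell$ minors of $(X\,|\,I)$ are, up to sign, precisely the minors of $X$. The first assertion thus follows by applying the Cauchy-Binet formula to the $\ell\times\ell$ minors of
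$$
(XA+\mathbf{u}\,|\,I)=(X\,|\,I)\begin{pmatrix}A&0\\ \mathbf{u}&I\end{pmatrix}.
$$
The second holds because $P\mapsto PA+\mathbf{u}$ permutes $\F^{\ell\times\ell'}$.
\end{proof}

The permutations $P\mapsto PA+\mathbf{u}$ form the group called $\mathfrak{G}(\ell,m)$ in \cite{BGH}. The lemma says that it is a group of automorphisms of $\C$, which is \cite[Thm. 21]{BGH}.

\section{Characterization of minimum weight codewords}
\label{sec:char}

Write $X=(Y\,|\,Z)$, where $Y$ consists of the first $\ell$ columns and $Z$ may be empty. Let $\deg_Y$ denote the total degree in the entries of $Y$, with $\deg_Y0=-\infty$. A minor is homogeneous in these entries, of degree equal to the number of columns of $Y$ that it uses. So for $h\in\FF$, the condition $\deg_Yh\le\ell-2$ means that every minor in $\supp(h)$ omits at least two columns of $Y$.

\begin{lemma}
\label{lem:strict}
If $h\in\FF$ is nonzero and $\deg_Yh\le\ell-2$, then $\wt(\det Y+h)>d_\ell$.
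\end{lemma}

\begin{proof}
Prune $\det Y+h$ along the columns of $Y$ in turn. Only $\det Y$ survives. Consider the last step at which something is discarded, say the one along column $j$. It takes a polynomial $g=\det Y+h'$ to $\det Y$, where $\emptyset\ne\supp(h')\subseteq\supp(h)$ and $h'$ does not involve column $j$.

Choose a minor in $\supp(h')$ and a column $k\ne j$ of $Y$ that it omits. Setting column $k$ equal to zero kills the minors that use it, including $\det Y$, and leaves the others unchanged. It therefore turns $g$ into a nonzero element of $\FF$ that involves neither column $j$ nor column $k$. By Theorem \ref{thm:mindist}, this element takes a nonzero value. Hence some assignment to the variables outside column $j$ turns $g$ into a nonzero constant, and Lemma \ref{lem:prune} gives
\[
\wt(\det Y+h)\ge\wt(g)>\wt(\det Y)=d_\ell. \qedhere
\]
\end{proof}

It remains to remove the minors that omit exactly one column of $Y$. For square matrices this is done by a translation in \cite[Lemma 15]{BGH}. We use the same device, but allow the translation to depend on $Z$. The outcome is \cite[Thm. 28]{BGH}.

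\begin{theorem}
\label{thm:char}
For $f\in\FF$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\wt(f)=d_\ell$.
\item[(ii)] $f=\det(XM+U)$ for some $M\in\F^{\ell'\times\ell}$ of rank $\ell$ and some $U\in\F^{\ell\times\ell}$.
\item[(iii)] $f$ is the determinant of the first $\ell$ columns of $XA+\mathbf{u}$ for some $A\in\GL_{\ell'}(\F)$ and $\mathbf{u}\in\F^{\ell\times\ell'}$, that is, $f$ lies in the $\mathfrak{G}(\ell,m)$-orbit of $\det Y$.
\end{enumerate}
\end{theorem}

\begin{proof}
To pass from (ii) to (iii), complete $M$ to an invertible matrix $A$ and take $\mathbf{u}=(U\,|\,0)$. By Lemma \ref{lem:subst} and \eqref{eq:dr}, (iii) implies (i).

Assume (i). Since $d_{\ell-1}>d_\ell$, Theorem \ref{thm:mindist} shows that $\supp(f)$ contains a minor of order $\ell$. Neither (i) nor (ii) is affected by permuting the columns of $X$, or by multiplying $f$ by a nonzero scalar, which can be absorbed in the first columns of $M$ and $U$. So we may suppose that $\det Y$ has coefficient $1$ in $f$.

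Let $Y_j[w]$ denote $Y$ with its $j$-th column replaced by $w$. A minor that uses all columns of $Y$ except the $j$-th equals $\pm\det Y_j[z]$ for some column $z$ of $(Z\,|\,I)$. Collecting these minors for each $j$, we get
$$
f=\det Y+\sum_{j=1}^{\ell}\det Y_j[w_j]+(\text{terms with }\deg_Y\le\ell-2),
$$
where each $w_j$ is an $\F$-linear combination of the columns of $(Z\,|\,I)$. The matrix $W$ with columns $w_1,\dots,w_\ell$ thus has the form $ZB+U$, with $B$ and $U$ constant matrices. Since the determinant is linear in each column,
$$
\deg_Y\big(f-\det(Y+W)\big)\le\ell-2 .
$$
The invertible substitution $(Y\,|\,Z)\mapsto(Y-ZB-U\,|\,Z)$ is of the kind covered by Lemma \ref{lem:subst}, and it does not raise $\deg_Y$. It therefore takes $f$ to a polynomial $\det Y+h$ of weight $d_\ell$, with $h\in\FF$ and $\deg_Yh\le\ell-2$. Lemma \ref{lem:strict} forces $h=0$. Hence $f=\det(Y+ZB+U)$, which is (ii) with $M=\left(\begin{smallmatrix}I\\B\end{smallmatrix}\right)$.
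\end{proof}

\section{Enumeration of minimum weight codewords}
\label{sec:enum}

We count the polynomials in Theorem \ref{thm:char} by reading off $M$ and $U$ from the row-vanishing loci of \cite[Def. 22]{BGH}. This gives \cite[Thm. 32]{BGH}. Let $\genfrac{[}{]}{0pt}{}{\ell'}{\ell}_q$ be the Gaussian binomial coefficient, that is, the number of $\ell$-dimensional subspaces of $\F^{\ell'}$.

\begin{theorem}
\label{thm:enum}
The code $\C$ has exactly
$$
(q-1)\,q^{\ell^2}\genfrac{[}{]}{0pt}{}{\ell'}{\ell}_q
$$
codewords of minimum weight.
\end{theorem}

\begin{proof}
For each $\ell$-dimensional subspace of $\F^{\ell'}$, fix one matrix whose columns are a basis of it, and let $\mathcal{R}$ be the set of these matrices. For $E\in\GL_\ell(\F)$ we have $\det(XME+U)=\det(E)\det(XM+UE^{-1})$. So by Lemma \ref{lem:subst} and Theorem \ref{thm:char}, the elements of $\FF$ of weight $d_\ell$ are exactly the polynomials
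$$
f=c\det(XM+U)\qquad\text{with } c\in\F\setminus\{0\},\ M\in\mathcal{R},\ U\in\F^{\ell\times\ell}.
$$
As $\Ev$ is injective, it suffices to show that $f$ determines $(c,M,U)$.

Let $V_i$ be the set of row vectors $v$ such that $f$ vanishes at every matrix $P$ whose $i$-th row is $v$. The map $v\mapsto vM$ is onto $\F^\ell$, so the other rows of $PM+U$ can be prescribed at will. Since every nonzero vector extends to a basis,
$$
V_i=\{v\in\F^{\ell'} : vM+U_i=0\},
$$
where $U_i$ is the $i$-th row of $U$. This is a coset of the left kernel of $M$. Thus $f$ determines that kernel, hence the column space of $M$, and hence $M\in\mathcal{R}$. It then determines $U_i=-vM$, where $v\in V_i$, for every $i$, and finally $c$.
\end{proof}

\section{Connection with Grassmann codes}
\label{sec:grassmann}

In \cite[\S 7]{BGH}, the code $\C$ is obtained by restricting the Grassmann code $C(\ell,m)$ to an affine cell. It is also related to the smaller Grassmann code $C(\ell,\ell')$. A codeword $c_f$ of the latter is obtained from a linear combination $f$ of the $\ell\times\ell$ minors of $X$, by evaluating $f$ at one matrix with each possible $\ell$-dimensional row space. The preceding arguments therefore also prove a theorem of Nogin \cite{N}, for which Datta and Dutta \cite[\S 4]{DD} have recently given a different proof.

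\begin{corollary}[Nogin]
The minimum distance of $C(\ell,\ell')$ is $q^{\ell(\ell'-\ell)}$. It is attained by $c_f$ exactly when $f=\det(XM)$ for some $M\in\F^{\ell'\times\ell}$ of rank $\ell$.
\end{corollary}

\begin{proof}
A linear combination $f$ of $\ell\times\ell$ minors vanishes at matrices of rank less than $\ell$, and $f(EP)=\det(E)f(P)$ for $E\in\GL_\ell(\F)$. Hence $c_f$ has weight $\wt(f)/\#\GL_\ell(\F)$. Now apply Theorems \ref{thm:mindist} and \ref{thm:char}, noting that the homogeneous part of degree $\ell$ of $\det(XM+U)$ is $\det(XM)$.
\end{proof}

\end{document}
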